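\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{xspace}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\wtd}{\textsc{Weighted $k$-Server}\xspace}
\newcommand{\kser}{\textsc{$k$-Server}\xspace}

\begin{document}

\title{A Simple Offline Algorithm\\ for the \wtd Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the offline weighted $k$-server problem on the uniform metric, with $\ell$ distinct server weights. Gupta, Kumar, and Panigrahi obtained an $O(1/\eps)$-approximation with $2(1+\eps)\ell$-resource augmentation, using a two-stage LP rounding. We give a short, self-contained proof of a stronger bound: a $(1+1/\eps)$-approximation with $(1+\eps)\ell$-resource augmentation. The algorithm lists the time intervals in which an LP variable exceeds one fixed threshold, and buys the cheapest set of these intervals that serves all requests.

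\medskip
We also show that $1+1/\eps$ is the best factor independent of $\ell$ that can be proved against this LP. With $\ell$-resource augmentation the integrality gap is at least $\ell$, whereas it was conjectured to be constant.
\end{abstract}

\section{Introduction}

In the \kser problem of Manasse et al.~\cite{MMS90}, requests appear at points of a metric space, and one of $k$ servers has to visit each request in turn. In \wtd, studied by Fiat and Ricklin~\cite{FR94}, a server pays its own weight for each unit of distance it travels. We work throughout on the uniform metric, where the problem models a cache whose slots have different replacement costs.

Most work on the problem concerns online algorithms. The deterministic competitive ratio is doubly exponential in $k$, by an upper bound of Fiat and Ricklin~\cite{FR94} and a lower bound of Bansal et al.~\cite{BEK17}. For randomized algorithms, Ayyadevara and Chiplunkar~\cite{AC21} proved an exponential lower bound. Bijoy et al.~\cite{BMC25} gave an upper bound of $\exp(O(k^2))$, which Hwang~\cite{Hwang26} recently reduced to $20^k$.

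Gupta, Kumar, and Panigrahi~\cite{GKP23} took up the offline problem. They showed that it is UG-hard to approximate within a subpolynomial factor, even with nearly twice as many servers. They also showed that with $\ell$ distinct weights, the natural LP has unbounded integrality gap under $(\ell-\eps)$-resource augmentation. Their main technical result~\cite[Theorem~1.3]{GKP23} is a polynomial-time $O(1/\eps)$-approximation with $2(1+\eps)\ell$-resource augmentation, for any $\eps\in(0,1)$. Theirs is the only proof of this result that we know, and most of it is spent on discretizing a scaled LP solution. This raises a question: \emph{can the LP solution be rounded directly?} We show that it can, and that doing so saves half of the servers.

\subsection{Our Results}

Our main result is the following.

\begin{restatable}[Offline Algorithm]{theorem}{Offline}
\label{thm:main}
Let $\eps>0$ be rational. Given an instance of \wtd that has $k_j$ servers of weight $W_j$ for each $j\in[\ell]$, one can compute in deterministic polynomial time a solution with at most $(1+\eps)\ell k_j$ servers of each weight $W_j$, whose cost is at most $1+1/\eps$ times the value of \eqref{lp}, and hence at most $1+1/\eps$ times the optimal cost.
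\end{restatable}

Taking $\eps=1$ gives a $2$-approximation with $2\ell k_j$ servers of each weight. This single case implies the theorem of~\cite{GKP23} for every $\eps\in(0,1)$.

Our second result shows that the short argument loses very little. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{restatable}[Integrality Gap]{theorem}{Gap}
\label{thm:gap}
For every $\ell\ge2$ and every rational $\alpha\ge\ell$, the integrality gap of \eqref{lp} on instances with $\ell$ weight classes is at least $\alpha/(\alpha-\ell+1)$ under $\alpha$-resource augmentation.
\end{restatable}

For $\alpha=(1+\eps)\ell$ this bound is $(1+\eps)/(\eps+1/\ell)$, which tends to $1+1/\eps$ as $\ell$ grows. For $\alpha=\ell$ it equals $\ell$. This refutes the conjecture, made in the discussion section of~\cite{GKP23}, that the gap is constant under $\ell$-resource augmentation.

\subsection{Our Techniques}

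We describe the case $\eps=1$. A \emph{run} is a maximal time interval during which the LP keeps more than $1/(2\ell)$ mass of one weight class at one point. At most $2\ell k_j$ runs of class $j$ are active at any time, so we have enough servers for any set of runs. It remains to choose a cheap set. The mass below the threshold supplies at most half of the unit needed at a request. The other half must have flowed in during the runs containing that request, and the LP paid for this inflow. Thus twice the inflows form a fractional cover of the requests by runs, and a fractional cover by intervals can be rounded at no loss.

The LP and the last step come from~\cite{GKP23}. In particular, it is their idea to restrict to a sparse family of intervals, drop the packing constraints, and solve an interval cover problem at each point. To build their family, they scale the LP by about $2\ell$ and round it at every integer level, with separate thresholds for upward and downward crossings. They then bound the rounding error, derive cost, covering and packing guarantees from this construction, and scale back down by $\ell$. Our contribution is to replace all of this by one threshold and one inequality, namely \eqref{eq:key} below. Discarding small LP values goes back to the filtering method of Lin and Vitter~\cite{LV92}, and a related device of ignoring small masses and rescaling is used for fractional \kser by Bubeck et al.~\cite{BCLLM18}.

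We prove Theorem~\ref{thm:main} in \S\ref{sec:offline}. In \S\ref{sec:gap} we prove Theorem~\ref{thm:gap}, by adapting the nested-subset instance of~\cite{GKP23}.

\subsection{Preliminaries}

An instance consists of a finite set $V$ of points, requests $\sigma_1,\dots,\sigma_T\in V$, and, for each \emph{class} $j\in[\ell]$, a group of $k_j$ servers of weight $W_j\ge0$ with given positions at time $0$. Some server must be at $\sigma_t$ at time $t$, and each move of a class-$j$ server costs $W_j$. (The cost is halved in~\cite{GKP23}, which does not affect approximation ratios.) A solution with \emph{$\alpha$-resource augmentation} may use $\lfloor\alpha k_j\rfloor$ servers of class $j$. Theorem~\ref{thm:main} holds wherever the extra servers start.

Let $x_{v,j,0}$ be the number of original class-$j$ servers that start at $v$. For $t\in[T]$, the variable $x_{v,j,t}\ge0$ is the mass of class $j$ at $v$ at time $t$. With $z^+:=\max(z,0)$, the relaxation is
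\begin{alignat}{2}
\min\ \sum_{j\in[\ell]}W_j\sum_{v\in V}\sum_{t\in[T]}&(x_{v,j,t}-x_{v,j,t-1})^+ \tag{LP}\label{lp}\\
\sum_{v\in V}x_{v,j,t}&\le k_j &\quad&\forall j\in[\ell],\ t\in[T], \label{eq:pack}\\
\sum_{j\in[\ell]}x_{\sigma_t,j,t}&\ge1 &&\forall t\in[T]. \label{eq:cover}
\end{alignat}
One auxiliary variable for each term of the objective makes this a linear program of polynomial size. We write $\LP$ for its value. The server counts of any solution to the instance are feasible, with objective at most the cost of that solution. So $\LP$ is at most the optimal cost.

\section{An Offline Algorithm via a Single Threshold}
\label{sec:offline}

This section contains the whole proof of our main result.

\Offline*

Let $x$ be an optimal solution to \eqref{lp}, and set
\[
\delta:=\frac{1}{(1+\eps)\ell}.
\]
A \emph{run} is a triple $R=(v,j,[a,b])$, where $[a,b]$ is a maximal interval of $\{0,\dots,T\}$ throughout which $x_{v,j,t}>\delta$. Its \emph{price} $c_R$ is $W_j$ if $a\ge1$, and $0$ if $a=0$. It \emph{covers} the request at time $t$ if $\sigma_t=v$ and $t\in[a,b]$. A \emph{cover} is a set of runs that covers every request.

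\medskip\noindent\textbf{The Algorithm.} Compute $x$ and a cheapest cover. For each run $(v,j,[a,b])$ in the cover, keep a class-$j$ server at $v$ during $[a,b]$.

\subsection{Counting the Servers}

\begin{lemma}
\label{lem:servers}
Any cover can be turned, in polynomial time, into a solution that uses at most $m_j:=\lfloor(1+\eps)\ell k_j\rfloor$ servers of each class $j$ and costs at most the price of the cover.
\end{lemma}

\begin{proof}
The class-$j$ runs containing a given time lie at distinct points, each holding mass more than $\delta$. By \eqref{eq:pack}, there are at most $\lfloor k_j/\delta\rfloor=m_j$ of them.

Assign servers to the runs $(v,j,[a,b])$ of the cover in increasing order of $a$. If $a=0$, then $x_{v,j,0}>0$, so we use an original class-$j$ server that is already at $v$. If $a\ge1$, then at most $m_j-1$ other class-$j$ runs contain $a$, so one of the $m_j$ servers is free at time $a$. We move it to $v$ at cost at most $W_j$. In both cases we pay at most the price of the run.
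\end{proof}

\subsection{Bounding the Cost}

Put $x_{v,j,-1}:=0$, and define the \emph{inflow} of a run $R=(v,j,[a,b])$ as
\[
g_R:=\sum_{t=a}^{b}(x_{v,j,t}-x_{v,j,t-1})^+ .
\]

\begin{lemma}
\label{lem:fractional}
The values $y_R:=(1+1/\eps)\,g_R$ satisfy
\[
\sum_{R\text{ covers }t}y_R\ge1\quad\text{for all }t\in[T],
\qquad\text{and}\qquad
\sum_R c_R\,y_R\le(1+1/\eps)\,\LP .
\]
\end{lemma}

\begin{proof}
If $R=(v,j,[a,b])$ is a run, then $x_{v,j,a-1}\le\delta$ by maximality, and therefore
\begin{equation}
\label{eq:key}
x_{v,j,t}\le\delta+g_R\qquad\text{for all }t\in[a,b].
\end{equation}
If no run of $(v,j)$ contains $t$, then $x_{v,j,t}\le\delta$. Summing over $j$ at $v=\sigma_t$ and using \eqref{eq:cover} gives
\[
1\le\sum_{j}x_{\sigma_t,j,t}\le\ell\delta+\sum_{R\text{ covers }t}g_R .
\]
Since $1-\ell\delta=1/(1+1/\eps)$, the first claim follows.

The runs of one pair $(v,j)$ are disjoint, and those with nonzero price lie within $[T]$. So $\sum_Rc_R\,g_R$ is a sum of distinct terms of the objective of \eqref{lp}, and it is at most $\LP$.
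\end{proof}

It remains to use the classical fact that interval cover has no integrality gap. This follows from the total unimodularity of consecutive-ones matrices~\cite{FG65}; we include a direct proof.

\begin{lemma}
\label{lem:interval}
Let $Q\subseteq[T]$, and consider a family of intervals $I\subseteq\{0,\dots,T\}$, possibly with repetitions, with prices $c_I\ge0$. Suppose that values $y_I\ge0$ satisfy $\sum_{I\ni t}y_I\ge1$ for all $t\in Q$. Then a cheapest subfamily covering $Q$ can be found in polynomial time, and its price is at most $\sum_Ic_I\,y_I$.
\end{lemma}

\begin{proof}
Let $D(t)$ be the least price of covering the elements of $Q$ up to $t$, so that $D(-1)=D(0)=0$. A cheapest subfamily is found by the dynamic program
\[
D(t)=D(t-1)\ \text{ if }t\notin Q,
\qquad
D(t)=\min_{I=[a,b]\ni t}\big(c_I+D(a-1)\big)\ \text{ if }t\in Q .
\]
The increments $p_t:=D(t)-D(t-1)$ are nonnegative and vanish outside $Q$. Adding $I=[a,b]$ to a cover of the elements up to $a-1$ covers the elements up to $b$, so $\sum_{t\in I}p_t=D(b)-D(a-1)\le c_I$. Hence
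\[
D(T)=\sum_{t\in Q}p_t\le\sum_{t\in Q}p_t\sum_{I\ni t}y_I=\sum_Iy_I\sum_{t\in I}p_t\le\sum_Ic_I\,y_I.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each point $v$, apply Lemma~\ref{lem:interval} to $Q=\{t:\sigma_t=v\}$ and the runs at $v$ of all classes, with the values $y_R$ from Lemma~\ref{lem:fractional}. The union over $v$ is a cheapest cover, and its price is at most $\sum_Rc_R\,y_R\le(1+1/\eps)\LP$. Lemma~\ref{lem:servers} turns it into the required solution.
\end{proof}

\section{An Integrality Gap with Many Servers}
\label{sec:gap}

We now show that the factor in Theorem~\ref{thm:main} is close to the limit of the relaxation. As in~\cite{GKP23}, the requests cycle through nested subsets, so that the lighter classes help the LP but cannot help an integral solution. The difference is that we leave the heaviest class plentiful, and compare how much the two solutions spend on it.

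\Gap*

\noindent\textbf{The Instance.}
Fix an integer $C\ge2$, and put
\[
p:=\frac{1-1/C}{\alpha},\qquad q:=1-(\ell-1)p\in(0,1).
\]
Choose $n$ so that $n_j:=n/C^{j-1}$ and $pn_j$ are integers for all $j\in[\ell+1]$. The points are a set $U$ of size $n$ and a depot, where all servers start, including the extra ones. Let $k_1:=n$, and $k_j:=pn_j$ for $2\le j\le\ell$.

For $S\subseteq U$ of size $n_j$, we define the \emph{$j$-phase on $S$} recursively. For $j=\ell+1$, it requests each point of $S$ once. For $j\le\ell$, it consists of $L_j$ identical \emph{rounds}, and a round runs the $(j+1)$-phase on every subset of $S$ of size $n_{j+1}$. The input is the $1$-phase on $U$. It contains $N_j:=\prod_{i<j}L_i\binom{n_i}{n_{i+1}}$ occurrences of $j$-phases. We set $W_1:=L_1:=1$, and then, for $j=2,\dots,\ell$ in turn,
\[
W_j:=\frac{1}{\ell nN_j},\qquad L_j:=\frac{n}{W_j}.
\]
The weights are strictly decreasing, so there are exactly $\ell$ classes.

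\subsection{Comparing the Two Costs}

\begin{lemma}
\label{lem:lpcost}
This instance has $\LP\le qn+1$.
\end{lemma}

\begin{proof}
At time $1$, move mass $q$ of class $1$ from the depot to each point of $U$, at total cost $qn$. For $2\le j\le\ell$, whenever a $j$-phase on a set $S$ begins, spread class $j$ evenly over $S$, which puts mass $p$ at each point. Class $j$ pays at most $N_jk_jW_j\le1/\ell$ in total. Every request belongs to the sets of all its enclosing phases, so it receives mass $q+(\ell-1)p=1$.
\end{proof}

This fractional solution conserves mass. It therefore has the same value under the objective of~\cite{GKP23}, which averages the inflow and the outflow.

\begin{lemma}
\label{lem:intcost}
Every solution with $\alpha$-resource augmentation costs more than $(1-1/C)n$.
\end{lemma}

\begin{proof}
Call a $j$-phase on $S$ \emph{exposed} if no server of the classes $1,\dots,j-1$ is in $S$ at any time of the phase. We claim that for $2\le j\le\ell+1$, the classes $j,\dots,\ell$ pay at least $n$ during any exposed $j$-phase.

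We use downward induction on $j$. No $(\ell+1)$-phase is exposed, since its requests are served. Now take an exposed $j$-phase on $S$ with $j\le\ell$. If some class-$j$ server moves in every round, the cost is at least $L_jW_j=n$. Otherwise class $j$ stands still for a whole round. It has at most $\alpha k_j=n_j-n_{j+1}$ servers, so it misses a subset of $S$ of size $n_{j+1}$. The $(j+1)$-phase on this subset in this round is exposed, and the induction hypothesis applies.

Finally, suppose that class $1$ pays at most $(1-1/C)n=n-n_2$. Then it never visits some subset of $U$ of size $n_2$. The $2$-phase on this subset is exposed, so the other classes pay at least $n$.
\end{proof}

By the two lemmas, the gap is at least $(1-1/C)n/(qn+1)$. Letting $n\to\infty$ and then $C\to\infty$ gives $1/(1-(\ell-1)/\alpha)=\alpha/(\alpha-\ell+1)$, which proves Theorem~\ref{thm:gap}.

The bound does not depend on where the extra servers start. Run the input on $m$ disjoint copies of $U$ in succession, so that $\LP\le m(qn+1)$. At most $\alpha\sum_jk_j$ copies contain a starting position. For every other copy, the proof of Lemma~\ref{lem:intcost} shows that the class-$1$ moves into it and the lighter moves during its requests together cost more than $(1-1/C)n$. Letting $m\to\infty$ gives the same ratio.

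\section{Discussion}

A single threshold suffices to round the \wtd LP, with nearly the best possible tradeoff between cost and servers. We close with three questions.
\begin{enumerate}
\item Is there a constant-factor approximation with exactly $\ell$-resource augmentation? By Theorem~\ref{thm:gap}, its analysis would need a stronger lower bound than \eqref{lp}.
\item Our algorithm is combinatorial once the LP is solved. Can a sparse family of runs containing a cheap cover be found without solving an LP?
\item Choosing the cover requires knowledge of the future, so our proof does not address the online result of~\cite{GKP23}, which is an $O(\ell^2\log\ell)$-competitive algorithm with $2\ell$-resource augmentation. Can runs be selected online so as to improve that ratio?
\end{enumerate}

\end{document}
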